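# Companions as deformations, and products in the monodromy group of a plane branch

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Consider a germ $f:(\mathbb C^2,0)\to(\mathbb C,0)$ with an isolated critical point, a Milnor ball $B$, and the Milnor fiber $F=F_f=\{f=d\}\cap B$, where $d>0$ is small. An *unfolding* of $f$ is a holomorphic family $f_\lambda$ with $f_0=f$. The parameter is kept in a small ball, so that the curves $\{f_\lambda=0\}\cap B$ cross $\partial B$ transversally. The parameters of the singular curves form an analytic subset. A path avoiding this subset gives a diffeomorphism between the curves at its ends, called the *transport* along the path.

In a versal unfolding, the transports along loops based at $F$ form the *geometric monodromy group* $\Gamma_f$. It is a subgroup of the group $\mathrm{Mod}(F)$ of mapping classes relative to the boundary. It does not depend on the versal unfolding chosen, and any unfolding can be enlarged to a versal one. The *monodromy* $T\in\Gamma_f$ is the transport through the levels $f=de^{i\alpha}$, $0\le\alpha\le2\pi$. A *quadratic vanishing cycle* is a curve on $F$ that shrinks to a node along a path in an unfolding.

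We use the following form of Picard–Lefschetz theory ([H-L], [A-G-V, §§2–3]; see also [P-S, §2.2]).

**(PL)** *The Dehn twists about a distinguished system of vanishing cycles of any morsification of $f$ generate $\Gamma_f$, and their ordered product is $T$. The quadratic vanishing cycles are the images of the curves of this system under $\Gamma_f$.*

An irreducible germ, or *branch*, has *essential Puiseux pairs* $(a_i,b_i)_{1\le i\le n}$ if its characteristic exponents are $b_i/(a_1\cdots a_i)$, with $2\le a_i<b_i$ and $\gcd(a_i,b_i)=1$. Omitting the last pair gives its *companion* $g$. Norbert A'Campo proved that $\Gamma_f$ contains a product of $a_n$ copies of $\Gamma_g$, acting on disjoint copies of $F_g$ that are permuted by $T$ [AC2, Theorem 2].

His proof, which is also the one in [AC-P, Theorem 8.4.1], starts from the cabled divides of Sabir Gusein-Zade and the model of the Milnor fibration attached to a divide. For each maximum, saddle and minimum of the divide of $g$, a curve is drawn on $F_f$ and identified as a vanishing cycle, in the last two cases by a sequence of Dehn twists. Another route goes through the theorem of Pablo Portilla Cuadrado and Nick Salter that $\Gamma_f$ is the stabilizer of a framing [P-S, Theorem A]. That much deeper result rests on divides and on generating sets for framed mapping class groups.

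This note gives a proof that uses no divide, resolution or framing, and locates no individual vanishing cycle. Put $p=a_n$. Over a suitable small disc in the $x$-line, $f$ is close to $g^p$, so that the Milnor fiber falls into $p$ sheets. The deformation
$$f+\lambda g$$
contracts one sheet to a singular point of the type of $g$. The monodromy group of that point is then automatically part of $\Gamma_f$. Both assertions about the sheets follow from one estimate, Rouché's theorem and the maximum principle.

Several ingredients have been used before. The sheets and their permutation go back to [AC1], and the passage from one copy of $\Gamma_g$ to $p$ copies by conjugation is taken from [AC2]. Comparing $f$ with a power of a truncation is standard in the theory of approximate roots of Abhyankar and Moh. Gary Kennedy and Lee McEwan use such a comparison to split the Milnor fiber [K-M], and Pedro González Pérez studies deformations by monomials in the approximate roots [GP]. Closest in spirit is the computation of the zeta function by Jan Stevens [S], who contracts all the sheets at once in a family of complete intersection curves. Here we contract only one sheet and stay in an unfolding of $f$.

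Section 2 recalls three classical facts, with proofs. Sections 3 and 4 contain the construction, and the theorem is stated and deduced in Section 5.

## §2. Deformations and subsurfaces

Let $f'$ be a member of an unfolding of $f$, close to $f$, whose zero set is singular at $0$. Choose a Milnor ball $B'\subset B$ for $f'$ and then a small $\varepsilon>0$. The Milnor fiber $F'=\{f'=\varepsilon\}\cap B'$ is a subsurface of the smooth curve $\{f'=\varepsilon\}\cap B$. Transport along any path of smooth curves makes it a subsurface of $F$.

**Lemma 1.** *Extension by the identity maps $\Gamma_{f'}$ into $\Gamma_f$. Quadratic vanishing cycles of $f'$ become quadratic vanishing cycles of $f$.*

**Proof.** Add to $f'$ a very small generic linear form. The result has nondegenerate critical points in $B$ with distinct values, so it morsifies both $f$ in $B$ and $f'$ in $B'$. Choose a distinguished system of paths for the critical points in $B'$ that misses the other critical values. The resulting cycles on $F'$ are also vanishing cycles of $f$, so their twists belong to $\Gamma_f$. Now apply (PL) to $f'$. ∎

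**Lemma 2.** *For a branch, the surface $F$ with the group $\Gamma_f$, the class $T$ and the set of quadratic vanishing cycles depends, up to diffeomorphism, only on the Puiseux pairs.*

**Proof.** Two branches with the same pairs can be joined through holomorphic families with constant pairs. Indeed, after a linear change of coordinates each equation is a unit times a Weierstrass polynomial. Move the units to $1$ and interpolate the Puiseux series linearly, avoiding the finitely many complex parameters at which a characteristic coefficient vanishes.

It therefore suffices to compare $f$ with a nearby member $f'$ of such a family. Their Milnor numbers are equal. So $F'$ and $F$ have the same genus and one boundary circle each, and $F\setminus F'$ is a collar. Moreover, in the proof of Lemma 1 all critical points lie in $B'$. The system constructed there is thus distinguished for $f$ as well, and (PL) concludes. ∎

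**Lemma 3.** *Let $S_0,\dots,S_{p-1}$ be disjoint compact connected subsurfaces of the interior of $F$, each with one boundary circle. Then $\prod_j\mathrm{Mod}(S_j)\to\mathrm{Mod}(F)$ is injective.*

**Proof.** The complement of the $S_j$ is connected. Inside it, join a base point on $\partial F$ to $\partial S_j$. By van Kampen's theorem this embeds $\pi_1(S_j)$ in $\pi_1(F)$. A product $h_0\cdots h_{p-1}$ acts on this subgroup as $h_j$ does. If the product is trivial, then $h_j$ acts trivially on the fundamental group of $S_j$ based on its single boundary circle. Such a mapping class is trivial, by the Alexander method [F-M, §2.3]. ∎

## §3. Comparison of a branch with its companion

Let $n\ge2$, and put $p=a_n$, $m=a_1\cdots a_{n-1}$, $b=b_{n-1}$. By Lemma 2 we may take for $f$ the Weierstrass polynomial of the series
$$y=\sum_{i=1}^n x^{b_i/(a_1\cdots a_i)},$$
and for $g$ that of the sum of its first $n-1$ terms. With $x=\tau^m$, this shorter sum is a polynomial $\varphi(\tau)$ of degree $b$, and
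$$g=\prod_{\omega^m=1}\bigl(y-\varphi(\omega\tau)\bigr),\qquad
f=\prod_{\omega^m=1}\Bigl(\bigl(y-\varphi(\omega\tau)\bigr)^p-(\omega\tau)^{b_n}\Bigr).$$

The exponents of $\varphi$ together with $m$ have greatest common divisor $1$. So for $\omega\ne1$ the polynomial $\varphi(\tau)-\varphi(\omega\tau)$ is nonzero, of order at most $b$ at $0$. Let $c\tau^M$ be the lowest term of the product of these $m-1$ polynomials. The characteristic exponents increase, so we can choose a real number $e$ with
$$b<e<b_n/p.$$
Put $N=M+e$. For small $\tau\ne0$, let $D_\tau$ be the vertical disc with coordinate $w$ given by
$$x=\tau^m,\qquad y=\varphi(\tau)+\frac{|\tau|^N}{c\tau^M}\,w,\qquad |w|\le2 .$$
Its radius is a constant times $|\tau|^e$, which is $o(|\tau|^b)$. Hence *the $m$ discs $D_{\omega\tau}$ above a point $x$ are disjoint*.

For the same reason, and since $b_n>pb$, the factors with $\omega\ne1$ contribute on $D_\tau$ the amount $c\tau^M(1+o(1))$ to $g$, and $(c\tau^M)^p(1+o(1))$ to $f$. The factors with $\omega=1$ are $z$ and $z^p-\tau^{b_n}$, where $z=y-\varphi(\tau)$. Since $b_n>pe$, we obtain on $D_\tau$
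$$g=|\tau|^N\bigl(w+o(1)\bigr),\qquad f=|\tau|^{pN}\bigl(w^p+o(1)\bigr),\tag{1}$$
uniformly in $w$ as $\tau\to0$.

For example, the series $y=x^{3/2}+x^{7/4}$ gives $g=y^2-x^3$ and $f=g^2-4x^5y-x^7$. Here $c\tau^M=2\tau^3$, and one may take $e=13/4$. In this case one sees directly that $f+\lambda g$ has an ordinary cusp for $\lambda\neq0$.

## §4. Sheets and the contraction of a sheet

By (1), a linear combination of $f$, $g$ and $1$ is modelled on a trinomial
$$P_{s,t}(w)=w^p+sw-t .$$
We need the parameters $(s,t)$ on the *circle* $s=0$, $|t|=1$, and on the *segment* $s,t\ge0$, $s+t=1$.

For these parameters the roots satisfy $|w|\le1$, since $|s|+|t|=1$. They are also simple. A double root would satisfy $pw^{p-1}=-s$ and $(p-1)sw=pt$. The second equation excludes $s=0$, and for $s>0$ it gives $w\ge0$, which contradicts the first.

We can therefore fix a bounded connected open neighborhood $U\subset\mathbb C^2$ of the circle and the segment, and a number $0<\kappa<1/2$, such that for $(s,t)\in U$ the roots $w_0,\dots,w_{p-1}$ have modulus less than $3/2$ and mutual distances greater than $2\kappa$. Factoring $P_{s,t}$ shows that
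$$|P_{s,t}(w)|<\kappa^p\ \Longrightarrow\ |w-w_j|<\kappa\ \text{ for exactly one } j.\tag{2}$$

For small $\rho>0$ put $\delta=\rho^N$, and for $(s,t)\in U$ define
$$f_{s,t}=f+s\delta^{p-1}g-t\delta^p,\qquad X_{s,t}=\{f_{s,t}=0,\ |x|\le\rho^m\}.$$
The polynomial $f_{s,t}$ is monic of degree $mp$ in $y$. As $\rho\to0$, it tends to $f$ within the fixed unfolding $f+\lambda_1g+\lambda_2$, and $X_{s,t}$ shrinks to the origin, uniformly on $U$. In particular $X_{s,t}$ lies in the interior of $B$. We call its connected components *sheets*.

**Lemma 4.** *Let $\rho$ be small enough. For all $(s,t)\in U$, the curve $f_{s,t}=0$ is transversal to the cylinder $|x|=\rho^m$, and there are $p$ sheets. They are labelled by the roots of $P_{s,t}$, through the condition $|g/\delta-w_j|<\kappa$. Each sheet has one boundary circle and has degree $m$ over the $x$-disc.*

**Proof.** Let $|\tau|=\rho$. By (1), on $D_\tau$ we have
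$$\delta^{-p}f_{s,t}=P_{s,t}(w)+o(1).$$
By (2) and Rouché's theorem, $f_{s,t}$ has exactly one zero in each disc $|w-w_j|<\kappa$, and this zero is $w_j+o(1)$. The $m$ discs above $x=\tau^m$ thus contain $mp$ distinct zeros. These are all the zeros above $x$, and they are simple, which proves transversality.

As $\tau$ runs around $|\tau|=\rho$, the zero near $w_j$ describes a circle $R_j$ of degree $m$ over $|x|=\rho^m$. The boundary of $X_{s,t}$ is the union of these $p$ circles, and $g/\delta=w_j+o(1)$ on $R_j$.

By (1) again, $|g^p-f|<(\kappa\delta)^p$ on the boundary of $X_{s,t}$. By the maximum principle on this analytic curve, the inequality holds on all of $X_{s,t}$. But there
$$g^p-f=\delta^pP_{s,t}(g/\delta).$$
So by (2), the function $g/\delta$ maps $X_{s,t}$ into the $p$ disjoint discs $|w-w_j|<\kappa$. Distinct circles $R_j$ therefore lie in distinct sheets. Every sheet contains one of them, because $\mathbb C^2$ contains no compact analytic curve. ∎

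Now consider the end of the segment, $f':=f_{1,0}=f+\delta^{p-1}g$.

**Lemma 5.** *Let $\rho$ be small enough. One sheet of $X_{1,0}$ is a topological disc through $0$, on which $\partial f'/\partial y$ vanishes only at $0$. The germ of $f'$ at $0$ is a branch with the Puiseux pairs of $g$.*

**Proof.** Let $0<|\tau|\le\rho$ and put $u=|\tau|^N/\delta\le1$. By (1), on $D_\tau$ we have
$$f'=\delta^{p-1}|\tau|^N\bigl(w+u^{p-1}w^p+o(1)\bigr).$$
On $|w|=1/2$ the middle term has modulus at most $1/4$. By Rouché's theorem, $f'$ has exactly one zero with $|w|<1/2$, and it is simple.

The $y$-coordinate $\psi(\tau)$ of this zero is holomorphic in $\tau$, by the implicit function theorem, and $\psi-\varphi=O(|\tau|^e)$. So $\psi$ extends holomorphically to $\tau=0$. Since $e>b$, it agrees with $\varphi$ through degree $b$.

The map $\tau\mapsto(\tau^m,\psi(\tau))$ is injective on $|\tau|\le\rho$, because the discs $D_{\omega\tau}$ are disjoint. Its image is connected and has degree $m$ over the $x$-disc, so it is an entire sheet. Finally, the exponents of $\varphi$ already exhaust the denominator $m$, so the terms of $\psi$ of degree above $b$ add no Puiseux pair. ∎

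## §5. Products in the geometric monodromy group

**Theorem 1** (A'Campo). *Let $f$ be a branch with essential Puiseux pairs $(a_i,b_i)_{1\le i\le n}$, $n\ge2$, and let $g$ be any branch whose pairs are the first $n-1$ of these. Then $F_f$ contains $a_n$ disjoint copies of $F_g$, cyclically permuted by the monodromy. Letting $\Gamma_g$ act on each copy defines an injective homomorphism*
$$(\Gamma_g)^{a_n}\longrightarrow\Gamma_f .$$
*In each copy, the quadratic vanishing cycles of $g$ are quadratic vanishing cycles of $f$.*

**Theorem 2.** *Let $1\le k<n$, and let $g_k$ be a branch with the first $k$ pairs of $f$. Then $\Gamma_f$ contains the product of $a_{k+1}\cdots a_n$ copies of $\Gamma_{g_k}$. They act on disjoint copies of $F_{g_k}$ and are generated by twists about quadratic vanishing cycles of $f$. For $k=1$ these are $a_2\cdots a_n$ copies of the geometric monodromy group of $y^{a_1}-x^{b_1}$.*

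**Proof of Theorem 1.** By Lemma 2 we may use the polynomials $f,g$ of Section 3. Fix $\rho$ as in Section 4, and write $C_{s,t}=\{f_{s,t}=0\}\cap B$. Then $F=C_{0,1}$ is the Milnor fiber of $f$. By the transversality in Lemma 4, transport along a path of smooth curves with parameters in $U$ can be chosen to map sheets to sheets. Their labels follow the roots of $P_{s,t}$ continuously.

*The circle.* Transport around the circle is $T$. The roots of $w^p=t$ are permuted cyclically, and hence so are the $p$ sheets of $F$.

*The segment.* Choose a Milnor ball $B'$ for $f'$ inside $|x|<\rho^m$. Removing its interior from the sheet of Lemma 5 leaves an annulus. This annulus consists of regular points of $f'$ and is transversal to $\partial B'$ and to the cylinder, so it persists in nearby levels of $f'$. Thus, for small $t>0$, the curve $C_{1,t}$ is smooth and one of its sheets is the Milnor fiber of $f'$ with a collar attached.

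The parameters of the singular curves form a proper analytic subset of $U$, which does not disconnect $U$. We can therefore join $(1,t)$ to $(0,1)$ by a path of smooth curves in $U$. Transport takes our sheet to a sheet $S_0$ of $F$. By Lemmas 5 and 2, we may identify $S_0$ with $F_g$ and $\Gamma_{f'}$ with $\Gamma_g$. By Lemma 1, this group, extended by the identity, lies in $\Gamma_f$, and its vanishing cycles are vanishing cycles of $f$.

*The product.* Since $T\in\Gamma_f$, the same holds on every sheet $S_j=T^j(S_0)$, $0\le j<p$. The sheets are disjoint, so we obtain a homomorphism $(\Gamma_g)^p\to\Gamma_f$. It is injective by Lemma 3. ∎

**Proof of Theorem 2.** Apply Theorem 1 inside each copy of $F_g$, and continue until $k$ pairs remain. A composition of injective homomorphisms is injective, and vanishing cycles go to vanishing cycles at each step. ∎

**Remark 1.** The circles $\partial S_j$ are the reduction curves of the last cabling. Indeed, as $t$ runs around the circle they sweep out the torus $\{|x|=\rho^m,\ |f|=\delta^p\}$. By (1), this torus meets each $D_\tau$ in a curve close to $|w|=1$. So it bounds a tube around the knot of $g$ that contains the knot of $f$. This is the cabling torus by which the reduction curves are defined in [AC1] and [AC2, §4].

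**Remark 2.** Theorem 3 of [AC2] is worded as an isomorphism between the product for $k=1$ and a group $\Gamma^0_{f,top}$. That group contains the twists about all vanishing cycles of $f$ lying in the innermost sheets. The argument given there constructs an embedding, and only the embedding is claimed here. It need not be onto, as the following example shows.

Take $n=2$ and $(a_1,b_1)=(2,7)$. Then $F$ has genus at least $5$ and $f$ is not of type $A$ or $D$. Under these hypotheses, a nonseparating simple closed curve is a vanishing cycle if and only if its winding number for the Hamiltonian field of $f$ is zero [P-S, Theorem B].

Let $c_1,\dots,c_6\subset S_0$ be the usual chain of vanishing cycles of $y^2-x^7$. By Poincaré–Hopf, a band sum of $c_1$ and $c_3$ has winding number $\pm1$. Banding it to $c_5$ from the appropriate side gives a curve $\gamma\subset S_0$ of winding number $0$, which is a vanishing cycle of $f$.

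Identify $H_1(S_0;\mathbb Z/2)$ with the even subsets of $\{1,\dots,7\}$, so that $c_i=\{i,i+1\}$ and $\gamma=\{1,\dots,6\}$. The twists about the $c_i$ act as transpositions, so $\Gamma_g$ preserves cardinalities. The twist about $\gamma$ sends $\{6,7\}$ to $\{1,2,3,4,5,7\}$. Hence it is not in the product.

**Problem.** For a singularity with several branches, determine which subsurfaces bounded by reduction curves can be contracted to a singular point within an unfolding. By Lemma 1, each of them carries a subgroup of $\Gamma_f$ coming from that singular point.

## References

[AC1] N. A'Campo, *Sur la monodromie des singularités isolées d'hypersurfaces complexes*, Invent. Math. 20 (1973), 147–169.

[AC2] N. A'Campo, *Quadratic vanishing cycles, reduction curves and reduction of the monodromy group of plane curve singularities*, Tohoku Math. J. 53 (2001), 533–552. Numbering as in arXiv:math/0006124.

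[AC-P] N. A'Campo and P. Portilla Cuadrado, *Plane curve singularities via divides*, arXiv:2503.10424.

[A-G-V] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.

[F-M] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GP] P. D. González Pérez, *Approximate roots, toric resolutions and deformations of a plane branch*, arXiv:0808.0158.

[H-L] H. Hamm and Lê Dũng Tráng, *Un théorème de Zariski du type de Lefschetz*, Ann. Sci. École Norm. Sup. (4) 6 (1973), 317–355.

[K-M] G. Kennedy and L. J. McEwan, *Monodromy of plane curves and quasi-ordinary surfaces*, arXiv:0902.2580.

[P-S] P. Portilla Cuadrado and N. Salter, *Vanishing cycles, plane curve singularities and framed mapping class groups*, Geom. Topol. 25 (2021), no. 6; arXiv:2004.01208.

[S] J. Stevens, *Poincaré series and zeta function for an irreducible plane curve singularity*, arXiv:math/0310215.
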